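\documentclass[11pt,hidelinks]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}\newtheorem*{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Ex}{\mathbb E}

\title{Unbalanced $1$-expanders with almost optimal right size:\\ a short proof via linear extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauwens and Zimand constructed an explicit bipartite graph with $(1+o(1))K$ right nodes in which every binary string $x$ is a left node of degree $\widetilde O(|x|^2)$, and any $K'\le K$ strings have at least $K'$ neighbors. It yields polynomial time computable lists of size $\widetilde O(|x|^3)$ that contain an almost shortest program for~$x$.

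We give a short and self-contained proof of their theorem. The main observation is that a linear extractor also controls sets below its threshold, because shifted copies of a small set form a large one. As a result, one composition lemma replaces the separate constructions of dispersers and expanders, as well as the step that combines them.
\end{abstract}

\section{Introduction}

This paper simplifies the construction of unbalanced expanders by Bauwens and Zimand~\cite{BZ}. All graphs are bipartite, degrees are left degrees, and $G(S)$ is the set of neighbors of $S$ in~$G$.

\begin{definition}
We say that $G$ has \emph{$e$-expansion up to $K$} if $|G(S)|\ge e|S|$ for all left sets $S$ with $|S|\le K$.
\end{definition}

\noindent
For $e=1$ this is Hall's condition, so any $K$ left nodes can be matched. The goal is to achieve this with hardly more than $K$ right nodes and a small degree.\footnote{A family of graphs is \emph{explicit} if the $i$-th neighbor of $x$ can be computed from $x$, $i$ and the parameters in time polynomial in $|x|$, $\log K$ and, if there is an error parameter, $1/\eps$. A neighbor may be listed more than once. Logarithms are binary, $[M]=\{1,\ldots,M\}$, and $\widetilde O(f)$ stands for $f\poly(\log f)$.}

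\newcommand{\mainstatement}{For every $K$, some explicit graph with left set $\zo^*$ and $(1+o(1))K$ right nodes has $1$-expansion up to $K$ and gives each string $x$ at most $\widetilde O(|x|^2)$ neighbors.}

\begin{theorem}[{\cite[theorem 1.1]{BZ}}]\label{th:main}
\mainstatement
\end{theorem}

Earlier graphs of Teutsch~\cite{Teu} and Zimand~\cite{Zim} have right size $O(K)$ and degree about $|x|^5$. They rely on the disperser of Ta-Shma, Umans and Zuckerman~\cite{TUZ}. The proof in~\cite{BZ} develops two kinds of graphs in parallel. Dispersers fill almost all of the right side, but only from large sets. Expanders handle all sets, but have too many right nodes. The final graph joins one expander with $O(\log |x|)$ dispersers. The table compares that proof with ours.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & proof in \cite{BZ} & this paper\\
\hline
basic graphs & 3, imported from \cite{GUV,LOZ} & 2, both proved here\\
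composition lemmas & 3 & 1\\
intermediate constructions & 3 dispersers and 2 expanders & 1 expander, by iterating one step\\
\hline
\end{tabular}
\end{center}

\noindent
Two observations account for the difference.

Firstly, we use an extractor that is \emph{linear} for each seed. If $t$ shifted copies of a set together reach almost all outputs, then the set itself reaches almost a fraction $1/t$ of them. Hence one graph serves all set sizes and wastes almost no right nodes. This is lemma~\ref{lem:comp}.

Secondly, we give the strings of length about $2^j$ the weight $1/(j(j+1))$. Since the weights sum to~1, all lengths can share one right side, and the graphs with expansion $|x|$ from~\cite{BZ} are not needed. This is section~\ref{sec:all}.

The other ideas are known. Extracting from a prefix of the input, with a seed produced from the input itself, goes back to Nisan and Ta-Shma~\cite{NT} and is used for dispersers in~\cite{TUZ}. From~\cite{BZ} we take the analysis by counting prefixes with many extensions, and the plan of producing the seed with a condenser followed by a smaller instance of the construction. Our two basic graphs are versions of the extractor of~\cite{Tre,RRV} and the expander of~\cite{KT}. We need them only with weak parameters, for which short proofs are possible. No result about extractors or expanders is used without proof.

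\section{Application: short lists with short programs}

For completeness, we derive the application given in~\cite{BZ}. Later sections do not depend on it. Let $U$ be a universal machine: for each machine $V$ there is a string $v$ with $U(vp)=V(p)$ for all~$p$. Let $\C(x)$ be the least length of a program $p$ with $U(p)=x$.

\begin{corollary}[{\cite[corollary 2.1]{BZ}}]
Given $x$, one can compute in polynomial time a list of $\widetilde O(|x|^3)$ programs, one of which prints $x$ and has length $\C(x)+O(1)$.
\end{corollary}

\begin{proof}
We use greedy online matching, as in~\cite{MRS,BMVZ}. Let $G_k$ be the graph of theorem~\ref{th:main} for $K=2^k$ with each right node tripled. It has $3$-expansion up to $2^k$. Name its right nodes by strings of length $k+c$, for a constant~$c$.

Run all programs in parallel, and send the outputs of those of length $k$ to~$G_k$. When $G_k$ receives a string for the first time, it matches it to a free neighbor. If there is none, it rejects the string and sends it to~$G_{k-1}$.

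At every moment, $G_k$ has rejected fewer than $2^k$ strings. This follows by downward induction, since only finitely many graphs have been used so far. Indeed, $G_k$ has received fewer than $2^k+2^{k+1}$ strings, while $2^k$ rejected strings would have $3\cdot 2^k$ occupied neighbors. In particular $G_0$ rejects nothing, so each $x$ is matched in some $G_k$ with $k\le \C(x)$.

Let $V(y)$ run this process and print the string matched to~$y$. The list consists of the programs $vy$, where $y$ is a neighbor of $x$ in some $G_k$ with $k\le |x|+O(1)$.
\end{proof}

\section{Resizing and composition}

A left set \emph{covers a fraction} $\alpha$ if at least a fraction $\alpha$ of the right nodes are its neighbors.

\subsection{Changing the right size}

The usual copying and merging of right nodes can be done in a single step.

\begin{lemma}\label{lem:resize}
The right size of a graph can be changed from $R$ to any $R'$ without decreasing the fraction covered by any left set. The degree grows by a factor of at most $R'/R+2$.
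\end{lemma}

\begin{proof}
View the old right nodes as $R$ equal intervals that partition $[0,1)$, and the new ones as $R'$ such intervals. Replace each edge to an old interval by edges to all new intervals that meet it.
\end{proof}

\subsection{Expansion for large sets from expansion for small sets}

\begin{definition}
Maps $h_s:\zo^n\to\zo^m$ with \emph{seeds} $s\in[M]$ form a \emph{linear $(B,\eps)$-extractor} if they are linear over $\FF_2$ and the following holds for each $T\subseteq\zo^n$ with $|T|\ge B$. For independent and uniform $s\in[M]$ and $x\in T$, the pair $(s,h_s(x))$ has statistical distance at most $\eps$ from the uniform distribution on $[M]\times\zo^m$.
\end{definition}

\noindent
For a string $p$ of length at most $n$, let $\bar p=p10\cdots0$ be its padding to length $n+1$.

\begin{lemma}\label{lem:comp}
Let $M\ge2$, $M2^m\le K\le 2^n$ and $e>\eps$. Assume that
\begin{itemize}[leftmargin=*,label=--,nosep]
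\item $H$ is a graph with left set $\zo^n$, right set $[M]$ and $e$-expansion up to $M$,
\item the maps $h_s:\zo^{2n+1}\to\zo^m$ with $s\in[M]$ form a linear $(\frac K{4M},\eps)$-extractor.
\end{itemize}
Let $G$ be the graph with right set $[M]\times\zo^m$ that connects $x\in\zo^n$ to
\[
\big(s,\;h_s(\bar p\,0^n)\big)\qquad\text{for all } s\in H(\{x\}) \text{ and all $n+1$ prefixes $p$ of $x$.}
\]
Then each left set $S$ with $|S|\le K$ covers a fraction $(e-\eps)|S|/K$ in~$G$.
\end{lemma}

\begin{proof}
If $|S|\le M$, then the first coordinates alone give $e|S|$ different neighbors. This suffices, since the right size is at most~$K$. So assume $|S|>M$.

Let $S_p$ be the set of strings in $S$ with prefix $p$, and call $p$ \emph{heavy} if $|S_p|\ge M$. The empty string is heavy, and no string of length $n$ is. Assign each $x\in S$ to its longest heavy prefix. A prefix $p$ receives fewer than $M$ strings from each of $S_{p0}$ and $S_{p1}$. Hence there are at least $|S|/(2M)$ heavy prefixes.

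These may be too few for the extractor, so we add shifted copies. Let $A\subseteq\zo^n$ be any set of size $t=\lfloor K/|S|\rfloor$, and let
\[
T=\{\bar p\,a : p\text{ is heavy},\ a\in A\}.
\qquad\text{Then}\qquad
|T|\ge\frac{|S|}{2M}\cdot\frac K{2|S|}=\frac K{4M}.
\]
Shift the neighbors of $S$ in the same way:
\[
W=\big\{\big(s,\;z+h_s(0^{n+1}a)\big) : (s,z)\in G(S),\ a\in A\big\}.
\qquad\text{Then}\qquad |W|\le t\,|G(S)|.
\]

Choose $s\in[M]$ and $\bar p\,a\in T$ independently and uniformly. Each heavy $p$ satisfies $|H(S_p)|\ge eM$, so $s\in H(S_p)$ with probability at least~$e$. In this event $(s,h_s(\bar p\,0^n))\in G(S)$, and by linearity $(s,h_s(\bar p\,a))\in W$. By the extractor property, $W$ contains at least a fraction $e-\eps$ of the right nodes. Thus $S$ covers a fraction $(e-\eps)/t\ge(e-\eps)|S|/K$.
\end{proof}

\section{Construction}

Lemma~\ref{lem:comp} reduces sets of size $K$ to sets of size $M$, and the extractor below has $M$ quasipolynomial in~$n$. For such small sets, a condenser shortens the strings to length $\poly(\log n)$. Each of these reductions costs a factor $\widetilde O(n)$ in the degree, and what remains is the same problem for exponentially shorter strings. Throughout, $n\ge2$ and $1/\eps\ge2$ are integers.

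\subsection{An explicit linear extractor}

The following is Trevisan's extractor~\cite{Tre}, with a weak design made of blocks of geometric sizes as in Raz, Reingold and Vadhan~\cite{RRV}. Inside a block we use residues modulo primes, where~\cite{NW,HR} use values of polynomials. The underlying code is a small-bias code in the style of~\cite{AGHP}.

\begin{lemma}\label{lem:ext}
For all $n$ and $\eps$ there is an $M$ with $2\le M\le 2^{O(\log^4(n/\eps))}$ such that for each $0\le m\le n$, there is a linear $(36\cdot2^m/\eps^2,\eps)$-extractor from $\zo^n$ to $\zo^m$ with $M$ seeds, computable in time $\poly(n/\eps)$.
\end{lemma}

\begin{proof}
\emph{One output bit.} Let $\delta=\eps/n$ and $\ell=2\lceil\log(n/\delta^2)\rceil$. Read $w\in\zo^\ell$ as a pair $(\alpha,\beta)$ of elements of the field of size $2^{\ell/2}$, and the bits of $x\in\zo^n$ as the coefficients of a polynomial. Let $b(x,w)$ be the inner product modulo 2 of the bit vectors $x(\alpha)$ and~$\beta$. It is linear in~$x$. For $x\ne x'$ and uniform $w$, the mean of $(-1)^{b(x,w)+b(x',w)}$ equals $\Pr[x(\alpha)=x'(\alpha)]\le\delta^2$. Bounding the first moment by the second, we obtain for each $C\subseteq\zo^n$
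\begin{equation}\label{eq:bias}
\Ex_w\Big|\sum_{x\in C}(-1)^{b(x,w)}\Big|\;\le\;\sqrt{|C|+\delta^2|C|^2}\;\le\;\sqrt{|C|}+\delta|C|.
\end{equation}

\emph{The maps.} Let $p_1,\ldots,p_\ell$ be the first $\ell$ primes above $3\ell$. By Chebyshev's bound they are $O(\ell\log\ell)$. A seed is an array of bits $s[g,u,r]$ with $0\le g\le\log n$, $u\in[\ell]$ and $0\le r<p_u$, so it has $O(\ell^4)$ bits. Define $h_s(x)=z_1\cdots z_m$ by
\[
z_i=b(x,w_i),\qquad w_i=\big(s[\,\lfloor\log i\rfloor,\,u,\,i\bmod p_u\,]\big)_{u\in[\ell]}.
\]

Fix $i$. For $j>i$, let $c_j$ be the number of seed positions read by both $w_i$ and~$w_j$. If $c_j>0$, then $j-i<i$, and $2^{c_j}-1$ counts the nonempty sets $I\subseteq[\ell]$ for which $\prod_{u\in I}p_u$ divides $j-i$. Each $I$ is counted for at most $i/\prod_{u\in I}p_u$ values of~$j$. Since $\prod_u(1+1/p_u)\le\exp(1/3)<3/2$,
\begin{equation}\label{eq:design}
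\sum_{j=i+1}^m2^{c_j}\;\le\;(m-i)+i\Big(\prod_{u\in[\ell]}\big(1+\tfrac1{p_u}\big)-1\Big)\;\le\;m-\frac i2.
\end{equation}

\emph{Analysis.} Let $|T|\ge36\cdot2^m/\eps^2$, and choose $s$ and $x\in T$ independently and uniformly. In $(s,z_1,\ldots,z_m)$, replace $z_1,z_2,\ldots,z_m$ by fresh random bits, one at a time and in this order. Step $i$ changes the distribution by the statistical distance $\Delta_i$ between $(s,z_i,z_{i+1},\ldots,z_m)$ and the same tuple with a fresh bit in place of~$z_i$.

To bound $\Delta_i$, fix the seed bits outside $w_i$ arbitrarily. For each $x$ and $j>i$, the bit $z_j$ is now a function of $c_j$ bits of $w_i$, given by a table of $2^{c_j}$ bits. Partition $T$ into classes $C$ of strings that have the same tables for all $j>i$. By~\eqref{eq:design} there are at most $2^{m-i/2}$ classes. The partition does not depend on $w_i$, and the class of $x$ together with $w_i$ determines $s,z_{i+1},\ldots,z_m$. So for this fixing, the distance is at most
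\[
\frac1{2|T|}\sum_C\Ex_w\Big|\sum_{x\in C}(-1)^{b(x,w)}\Big|
\;\le\;\frac12\sqrt{\frac{2^{m-i/2}}{|T|}}+\frac\delta2
\;\le\;\frac\eps{12}\,2^{-i/4}+\frac\eps{2n},
\]
by~\eqref{eq:bias} and the Cauchy--Schwarz inequality. Averaging over the fixings gives the same bound for~$\Delta_i$. Since $\sum_{i\ge1}2^{-i/4}<6$ and $m\le n$, we conclude that $\sum_i\Delta_i\le\eps$.
\end{proof}

\subsection{An explicit condenser}

The next lemma is a weak form of the results in~\cite{GUV,KT}. We use the graph of Kalev and Ta-Shma~\cite{KT} and their idea of interpolating a differential equation. For our parameters, a multilinear equation with constant coefficients is enough.

\begin{lemma}\label{lem:cond}
For all $n$ and $K$ there is an explicit graph with left set $\zo^n$, degree $O(n\log(nK))$ and $1$-expansion up to $K$, whose right set is $\zo^{n'}$ with $2\le n'\le O(\log^2(nK))$.
\end{lemma}

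\begin{proof}
Let $m$ be the least positive integer with $2^m>Knm$, so $m=O(\log(nK))$. Let $q$ be the least prime above $nm$, so $q\le2nm$. Read the bits of a left node as the coefficients of a polynomial $f\in\FF_q[X]$ of degree less than~$n$. Its neighbors are the binary encodings of
\[
\big(y,\,f(y),\,f'(y),\ldots,f^{(m-1)}(y)\big)\qquad\text{for }y\in\FF_q.
\]
We show that each nonempty set $S$ with $|S|\le K$ contains an $f$ with a neighbor that no other element of $S$ has. Expansion then follows by removing $f$ and using induction.

For a multilinear $Q\in\FF_q[Y_0,\ldots,Y_{m-1}]$, let $Q[f]=Q(f,f',\ldots,f^{(m-1)})$. This is a polynomial in $X$ of degree less than~$nm$. Requiring $Q[f]=0$ for all $f\in S$ imposes at most $Knm$ homogeneous linear equations on the $2^m$ coefficients of~$Q$. Take a nonzero solution $Q$ of least degree. It is not constant, so
\[
Q=AY_j+B,
\]
where $A\ne0$ and both $A$ and $B$ involve only variables $Y_i$ with $i<j$. By minimality, $A[f]\ne0$ for some $f\in S$. Since $q>nm$, some $y\in\FF_q$ is not a root of~$A[f]$.

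Suppose that another $g\in S$ has the same neighbor as $f$ for this~$y$. Let $r$ be the multiplicity of $y$ as a root of $g-f$. Since $r<q$, each of the first $r$ differentiations lowers the multiplicity by exactly~1. In particular, $r\ge m>j$. Modulo $(X-y)^{r-j+1}$ we have $g^{(i)}\equiv f^{(i)}$ for all $i<j$. Hence $A[g]\equiv A[f]$ and $B[g]\equiv B[f]$, and
\[
0=Q[g]-Q[f]\equiv A[f]\cdot(g-f)^{(j)}\pmod{(X-y)^{r-j+1}}.
\]
But $y$ has multiplicity exactly $r-j$ in this product, a contradiction.
\end{proof}

\subsection{An expander for strings of one length}

\begin{proposition}\label{prop:fixed}
Let $n>256$ and $\eps=1/\lceil\log\log n\rceil$. For each $K$ there is an explicit graph with left set $\zo^n$, right size $K$, degree $n^2\poly(\log n)$ and $(1-3\eps)$-expansion up to~$K$.
\end{proposition}

\begin{proof}
Note that $\eps\le1/4$. An \emph{$(n,e,D)$-family} contains for each $K$ a graph with left set $\zo^n$, right size $K$, degree at most $D$ and $e$-expansion up to~$K$. There is a trivial $(n,1,2^n)$-family: connect all left nodes to the first $\min(K,2^n)$ right nodes.

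We describe a step that works for any length $n\ge2$, with $\eps$ held fixed. Let $M$ be the number of seeds in lemma~\ref{lem:ext} for inputs of length $2n+1$, and let $L=144M/\eps^2$. Take the condenser of lemma~\ref{lem:cond} with $1$-expansion up to~$L$. Its degree is $O(n\log^4(n/\eps))$, and its right nodes have length $n'=O(\log^8(n/\eps))$. For $e>\eps$, we turn
\begin{equation}\tag{$*$}\label{eq:step}
\text{an $(n',\,e,\,D)$-family}\quad\text{into}\quad\text{an $\big(n,\;e-\eps,\;O(n^2\eps^{-2}\log^4(n/\eps))\cdot D\big)$-family.}
\end{equation}
For $K>2^n$, give each left node its own neighbor. For $K\le2^n$ there are two cases.
\begin{itemize}[leftmargin=*,label=--]
\item If $K\le L$, follow an edge of the condenser and then an edge of the given graph with right size~$K$. A set $S$ with $|S|\le K$ reaches at least $|S|$ strings of length $n'$, and any $|S|$ of these have at least $e|S|$ neighbors. So we get $e$-expansion up to $K$, with degree $O(n\log^4(n/\eps))\cdot D$.

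\item If $K>L$, let $m=\lfloor\log(K/L)\rfloor$. Then
\[
36\cdot2^m/\eps^2\;\le\;\frac K{4M}\;<\;72\cdot2^m/\eps^2.
\]
Apply lemma~\ref{lem:comp} to the extractor of lemma~\ref{lem:ext} and to the graph $H$ with right size $M$ from the previous case. Then change the right size from $M2^m$ to $K$ by lemma~\ref{lem:resize}. We get $(e-\eps)$-expansion up to $K$, and the degree of $H$ is multiplied by $(n+1)\cdot O(\eps^{-2})$.
\end{itemize}

This proves~\eqref{eq:step}. Now start from the given $n$ and apply the map $n\mapsto n'$ three times. We obtain lengths
\[
n_1=\poly(\log n),\qquad n_2=\poly(\log\log n),\qquad n_3=\poly(\log\log\log n).
\]
The trivial family for length $n_3$ has degree $2^{n_3}=O(\log n)$. Three applications of~\eqref{eq:step} turn it into an explicit family for length $n$ with expansion $1-3\eps$. The first two multiply the degree by $\poly(\log n)$, and the last one by $n^2\poly(\log n)$.
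\end{proof}

\subsection{Combining all lengths}\label{sec:all}

\begin{theorem*}[Restated]
\mainstatement
\end{theorem*}

\begin{proof}
Let $\ell=\lceil\frac12\log K\rceil$. If $\ell\le256$, then $K$ is bounded and the complete graph with $K$ right nodes works. Otherwise, let $\eta=3/\lceil\log\log\ell\rceil\le3/4$ and $R=\lceil K/(1-\eta)\rceil$.

Each string of length less than $\ell$ gets a private neighbor. All other strings share a further $R$ right nodes. So the right size is at most $2\sqrt K+R=(1+o(1))K$.

For $j\ge1$, let $X_j$ be the set of strings with $|x|\ge\ell$ and $2^{j-1}\le|x|<2^j$. Pad them with $10\cdots0$ to length $2^j$, and let
\[
K_j=\Big\lfloor\frac K{j(j+1)}\Big\rfloor.
\]
Each nonempty $X_j$ is connected to the shared nodes as follows.
\begin{itemize}[leftmargin=*,label=--]
\item If $K_j=0$, use the complete graph. Its degree is $R\le4K=O(j^2)$.
\item If $K_j\ge1$, use the graph of proposition~\ref{prop:fixed} for length $2^j$ and right size~$K_j$. It has $(1-\eta)$-expansion up to $K_j$, because $2^j>\ell$. Change its right size to $R$ by lemma~\ref{lem:resize}, which multiplies the degree by~$O(j^2)$.
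\end{itemize}
The resulting graph is explicit. A string $x\in X_j$ has degree $\widetilde O(|x|^2)$, since $2^j\le2|x|$.

Let $S$ be a nonempty set of at most $K$ strings. Short strings have private neighbors, so we may assume that $S$ contains none. Since $\sum_{j\ge1}\frac1{j(j+1)}=1$, some $j$ satisfies
\[
|S\cap X_j|\;\ge\;\frac{|S|}{j(j+1)}.
\]
If $K_j=0$, then $S$ has $R\ge|S|$ neighbors. Otherwise, choose $\min(|S\cap X_j|,K_j)$ elements of $S\cap X_j$. This number is at least $K_j|S|/K$, so they cover a fraction $(1-\eta)|S|/K$ of the shared nodes. Hence $S$ has at least $R(1-\eta)|S|/K\ge|S|$ neighbors.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by the AI model Claude.

\end{document}
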